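\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline{\Omega}}
\newcommand{\db}{\bar\partial}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\rot}{\operatorname{rot}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Multiplicity Bounds for Aharonov--Bohm Hamiltonians]
{Multiplicity Bounds for Aharonov--Bohm Hamiltonians with Arbitrary Fluxes}
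\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $n$-th eigenvalue of a Schr\"odinger operator with vanishing magnetic field on a smooth planar domain with $h\geq1$ holes has multiplicity at most $\frac32(n+h)$. This holds for all smooth potentials and all fluxes, whereas nodal arguments require the fluxes to be integers or half-integers. The proof rests on a Courant type bound for the maxima of the stream function of an eigenfunction.
\end{abstract}

\maketitle

\section{Introduction}
In 1976 Cheng, \cite{Cheng}, discovered that the multiplicity of the $n$-th eigenvalue of a closed surface is bounded in terms of $n$ and the genus alone. The reason is that a large eigenspace contains a function which vanishes to high order at a point, and such a function has more nodal domains than Courant's theorem allows. On the sphere this reasoning leads to
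\[
\mult(\lambda_n)\leq 2n-1
\]
for every metric and every potential.

Linear bounds of this kind were later obtained for other surfaces and for planar domains, see e.g. \cite{Besson,Nad,HMN,Sev}. They break down in the presence of a magnetic field, where already the ground state can be arbitrarily degenerate, \cite{CT,BCC,Erdos}. Between these two situations lie the Aharonov--Bohm Hamiltonians
\[
H=(i\nabla+A)^2+V,\qquad \operatorname{curl}A=0,
\]
on a planar domain with $h$ holes. Here the field acts only through its fluxes through the holes. Helffer, M.~and T.~Hoffmann-Ostenhof and Owen, \cite{HHHO}, bounded the multiplicity of the ground state by $\max\{2,h\}$ when all these fluxes are half-integers. Ground states for one hole and in symmetry classes of planar operators were studied in \cite{HHN,HHHN}, and \cite[Problem~1]{HO} asks in general when the multiplicity in a symmetry class can be bounded. For arbitrary fluxes we are not aware of any bound that depends on $n$ and $h$ only, even for the ground state and two holes.

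Here we establish such a bound. In Theorem~\ref{theorem:main} we prove, for $h\geq1$,
\[
\mult(\lambda_n)\leq \tfrac32(n+h)
\]
for all smooth potentials, all fluxes, and Dirichlet or Neumann boundary conditions. If at least one flux is not a multiple of $\frac12$, then
\[
\mult(\lambda_n)\leq \tfrac32(n+h-1).
\]

The obstacle is that there are no nodal domains to count. For half-integer fluxes the eigenfunctions can be made real on a double cover. For other fluxes they are genuinely complex, and their zero sets are typically finite. We work instead with the stream function of the current of an eigenfunction $u$ and consider
\begin{itemize}
\item its \emph{summits} (Definition~\ref{definition:summit}), which are the components of the set where it is maximal, and
\item their \emph{orders} (Definition~\ref{definition:order}), which measure the circulation of the phase of $u$ around them.
\end{itemize}
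The sum $\tau(u)$ of the orders takes over the role of the nodal count. If $u$ belongs to $\lambda_n$ and some flux is not a multiple of $\frac12$, then Theorem~\ref{theorem:courant} gives
\[
\tau(u)\leq n-2+\delta,
\]
where $\delta\leq h$ is an integer determined by the fluxes.

The main work lies in finding the test functions for this inequality. Courant multiplies $u$ by a constant on each nodal domain. We use functions $au+b\bar u$ whose coefficients solve a first order elliptic system, and we count them with the Riemann--Roch theorem. The underlying identity extends the ground state representation, and the stream function of a pair of solutions is familiar from the Moutard transformation. To pass from $\tau$ to the multiplicity we stratify the eigenspace and apply a Borsuk--Ulam argument. This strategy goes back to S\'evennec, \cite{Sev}, see also \cite{OR}, where the strata are defined by nodal sets.

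In Section~\ref{section:rotation} we apply the result to the symmetry classes of a rotation invariant operator. We do not treat point fluxes, nor surfaces of positive genus, where the stream function can be multivalued. We also do not claim that the factor $\frac32$ is optimal.

Two standard tools, an index formula and a covering lemma, are put into the form we need in the appendices.

\section{Stream functions and summits}\label{section:summits}
Throughout, $\Om\subseteq\C$ is a bounded domain with smooth boundary components $\Gamma_0,\ldots,\Gamma_h$, $h\geq1$, oriented as the boundary of $\Om$. We fix a smooth real function $V$ and a smooth real closed $1$-form $A$ on $\bOm$, and write $\nabla_A=d-iA$. The operator $H$ is associated with the form
\[
Q(v)=\int_\Om|\nabla_Av|^2+V|v|^2 .
\]
Its domain $D(Q)$ consists of the $v\in H^1(\Om,\C)$ that vanish on a fixed, possibly empty, collection of boundary components. The other components carry the Neumann condition. The eigenvalues $\lambda_1\leq\lambda_2\leq\ldots$ are repeated according to their multiplicity, which is the complex dimension of the eigenspace. Eigenfunctions are smooth on $\bOm$.

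We define the \emph{fluxes} $\alpha_j$ and the numbers $\delta_j\in[0,1)$ and $\delta$ by
\[
\alpha_j=\frac1{2\pi}\int_{\Gamma_j}A,\qquad \delta_j=\lceil2\alpha_j\rceil-2\alpha_j,\qquad \delta=\sum_{j=0}^h\delta_j .
\]
Since the fluxes add up to zero, $\delta$ is an integer. We speak of the \emph{real case} if $2\alpha_j\in\Z$ for all $j$.

We fix $n$ and subtract a constant from $V$ so that $\lambda_n=0$. Let $E=\ker H$.

By a \emph{chart} at $x_0\in\bOm$ we mean a holomorphic coordinate $z=x+iy=re^{i\phi}$ centered at $x_0$ together with a local primitive $\theta$ of $A$. For $x_0\in\Om$ the coordinate is a translation and ranges over a disc. For $x_0\in\partial\Om$ it is smooth up to the boundary and ranges over a half disc in $\{y\geq0\}$. For $u\in E$ we write
\[
e^{-i\theta}u=f+ig .
\]
Then $f$ and $g$ are real solutions of one equation $\Delta f=\widetilde Vf$ with a smooth real $\widetilde V$. In a half disc they satisfy the Dirichlet or the Neumann condition on $\{y=0\}$. By strong unique continuation, \cite{Carleman}, a non-trivial solution does not vanish to infinite order at any point. At boundary points this follows after odd or even reflection. The lowest order Taylor polynomial of such a solution is harmonic and satisfies the boundary condition. We call it the \emph{leading polynomial}.

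The \emph{current} of $u\in E$ is the real $1$-form
\[
J=\Im(\bar u\,\nabla_Au),
\]
which equals $f\,dg-g\,df$ in a chart. We say that $u$ \emph{carries current} if $J\not\equiv0$.

\begin{lemma}\label{lemma:real}
Let $u\in E\setminus\{0\}$. If $u$ carries current, then $f$ and $g$ are linearly independent in every chart. Otherwise, $u^2=\omega|u|^2$ for a function $\omega$ with $|\omega|=1$ and $\nabla_{2A}\omega=0$, and we are in the real case.
\end{lemma}
\begin{proof}
If $f$ and $g$ are dependent in one chart, then they are dependent in all charts by unique continuation, and $J\equiv0$. Conversely, let $J\equiv0$. Then the argument of $f+ig$ is locally constant where $u\neq0$. Hence, in every chart, $e^{-i(\theta+c)}u$ is real for some $c\in\R$. The functions $e^{2i(\theta+c)}$ agree with $u/\bar u$ on a dense set, so they fit together to the desired $\omega$. Its degree on $\Gamma_j$ is $2\alpha_j$.
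\end{proof}

Let $*$ be the Hodge star, $*dx=dy$, $*dy=-dx$. The equation implies that $*J$ is closed, and the boundary conditions imply that it vanishes along $\partial\Om$. As $\Om$ is planar, $*J$ is exact.

\begin{definition}\label{definition:summit}
Let $u\in E$ carry current. Its \emph{stream function} is the smooth function $\psi$ on $\bOm$ with
\[
d\psi=*J\qquad\text{and}\qquad\max\psi=0 .
\]
The connected components of $K=\{\psi=0\}$ are the \emph{summits} of $u$.
\end{definition}

The stream function is constant on each $\Gamma_j$. It depends continuously on $u$ in the $C^\infty$ topology and does not change if $u$ is replaced by $e^{it}u$. Its critical set may be complicated, but near $K$ it is not.

\begin{proposition}[Shape of summits]\label{proposition:shape}
Let $u\in E$ carry current. Then there are finitely many summits, and each of them is a point of $\Om$ or one of the curves $\Gamma_j$. Moreover, $d\psi\neq0$ at all points of $\Om\setminus K$ close to $K$. At a summit in $\Om$ one has
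\[
u=c_1z^k+c_2\bar z^k+O(|z|^{k+1})\qquad\text{with }k\geq1,\ |c_1|>|c_2| .
\]
\end{proposition}
\begin{proof}
Take a chart at $x_0\in K$. By Lemma~\ref{lemma:real} we can transform $(f,g)$ by a matrix in $SL_2(\R)$ into a pair $(F,G)$ whose leading polynomials $r^kp(\phi)$ and $r^lq(\phi)$, $k\leq l$, are linearly independent. Then $J=F\,dG-G\,dF$ and
\begin{equation}\label{eq:radial}
-r\partial_r\psi=F\partial_\phi G-G\partial_\phi F=r^{k+l}W(\phi)+O(r^{k+l+1}),\qquad W=pq'-qp' .
\end{equation}
We have $W'=(k^2-l^2)pq$. So, $W$ is non-constant if $k<l$, and it is a non-zero constant if $k=l$. Since $\psi$ is maximal at $x_0$, we have $W\geq0$.

Let $x_0\in\Om$. If $k<l$, then $W$ has mean zero, which is impossible. Hence $k=l\geq1$. The leading polynomial of $u$ is then of the form $c_1z^k+c_2\bar z^k$, and $0<W=k(|c_1|^2-|c_2|^2)$. By \eqref{eq:radial} we have $\partial_r\psi<0$ for small $r>0$.

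Now let $x_0\in\partial\Om$. Then $p,q$ are multiples of $\cos k\phi,\cos l\phi$ in the Neumann case and of $\sin k\phi,\sin l\phi$ in the Dirichlet case. Thus $k<l$ and
\[
W=c\big((l+k)\sin(l-k)\phi\pm(l-k)\sin(l+k)\phi\big),\qquad c\neq0,
\]
with the upper sign in the Neumann case. If $l-k\geq2$, then $W$ has opposite signs at $\frac{\pi}{2(l-k)}$ and $\frac{3\pi}{2(l-k)}$. Hence $l=k+1$, and $W$ equals
\[
c\sin\phi\,\Big(2+4\sum_{m=1}^k\cos^2m\phi\Big)\qquad\text{or}\qquad 4c\sin\phi\sum_{m=1}^k\sin^2m\phi ,
\]
respectively, with $c>0$. Put $\ell=1$ in the Neumann case and $\ell=3$ in the Dirichlet case. Then $W/\sin^\ell\phi$ is bounded below by a positive constant.

We can write $\psi=y^\ell\psi_1$ with a smooth $\psi_1$. Indeed, $\psi$ vanishes on $\{y=0\}$, and in the Dirichlet case $\partial_y\psi=F\partial_xG-G\partial_xF=O(y^2)$. Therefore $y^{-\ell}r\partial_r\psi=(\ell+r\partial_r)\psi_1$ is smooth. By \eqref{eq:radial} its lowest order Taylor polynomial is negative on $\{y\geq0\}\setminus\{0\}$. So, $\partial_r\psi<0$ for $y>0$ and small $r$.

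The remaining claims follow from the compactness of $K$.
\end{proof}

Where $u\neq0$ we have the closed $1$-form
\[
\eta=J/|u|^2=d\arg u-A .
\]
Let $\gamma\subseteq\Om$ be a closed level curve of $\psi$ on which $d\psi\neq0$, oriented as the boundary of the superlevel set. Then $u\neq0$ and $\eta>0$ along $\gamma$. We call $\frac1{2\pi}\int_\gamma\eta$ the \emph{circulation} of $\gamma$.

For small $\epsilon>0$ each summit $T$ lies in its own component $C_T$ of $\{\psi>-\epsilon\}\subseteq\bOm$, which we call its \emph{cap}. There are no other components. By Proposition~\ref{proposition:shape} the map $\psi\colon\overline{C_T}\setminus T\to[-\epsilon,0)$ is a proper submersion, and its domain is connected. Hence the gradient lines of $\psi$ identify
\begin{equation}\label{eq:product}
\overline{C_T}\setminus T\cong\gamma_T\times[-\epsilon,0),
\end{equation}
where $\gamma_T$ is a single closed level curve. The cap is a disc if $T$ is a point and a collar if $T$ is a boundary component.

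\begin{definition}\label{definition:order}
Let $\kappa_T>0$ be the circulation of $\gamma_T$. The \emph{order} of the summit $T$ and the \emph{total order} of $u$ are
\[
\tau_T=\lceil2\kappa_T\rceil-1\geq0\qquad\text{and}\qquad\tau(u)=\sum_T\tau_T .
\]
\end{definition}

If $T$ is a point, then $\kappa_T$ is the integer $k$ of Proposition~\ref{proposition:shape}. If $T=\Gamma_j$, then $\int_{\gamma_T}A=-2\pi\alpha_j$ and so $\kappa_T\in\alpha_j+\Z$. Consequently,
\begin{equation}\label{eq:order}
\begin{aligned}
2\kappa_T-1&=\tau_T, &\quad \tau_T&\equiv1 \pmod 2 &\quad&\text{if $T$ is a point},\\
2\kappa_T-1&=\tau_T-\delta_j, & \tau_T&\equiv\lceil2\alpha_j\rceil-1\pmod2 &&\text{if $T=\Gamma_j$}.
\end{aligned}
\end{equation}

The circulation of a summit $T=\Gamma_j$ can also be read off from the boundary data. Let $\beta=u|_T$ in the Neumann case and let $\beta$ be the normal derivative of $u$ in the Dirichlet case. In the next lemma we orient $T$ parallel to $\gamma_T$.

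\begin{lemma}\label{lemma:boundary}
Let $T=\Gamma_j$ be a summit of $u$. Then $\beta$ has finitely many zeros, all of finite order. Let $\nu_u$ be the measure on $T$ which consists of $\Im(\nabla_A\beta/\beta)$ and of an atom of mass $\pi m$ at each zero of order $m$. Then $\nu_u\geq0$ and $\nu_u(T)=2\pi\kappa_T$.
\end{lemma}
\begin{proof}
We keep the notation of the previous proof. At $x_0\in T$ the function $\beta$ vanishes to order $m=k$ in the Neumann case and $m=k-1$ in the Dirichlet case. In the latter case we divide $u,F,G$ by $y$, which does not change $\eta$. Where $\beta\neq0$, the form $\eta$ extends smoothly to $T$ and restricts to $\Im(\nabla_A\beta/\beta)$. It is non-negative there, since $\partial_y\psi=J(\partial_x)$, since $\psi$ is maximal on $T$, and since $T$ is oriented by $-\partial_x$.

Consider a small half circle around $x_0$. Along it the argument of $f+ig$ is strictly increasing, because $\partial_r\psi<0$. The function $F$ has exactly $m$ zeros on it, and $G/F=O(r)$ at its two ends. So, the integral of $\eta$ over the half circle tends to $\pi m$ as $r\to0$. Finally, we deform $\gamma_T$ into $T$ with small half circles around the zeros of $\beta$.
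\end{proof}

\section{A Courant bound for summits}\label{section:courant}
In this section we estimate the total order by the variational principle. Let $u\in E$ carry current. For complex functions $a,b$ we put
\[
v=au+b\bar u,\qquad \xi=a\nabla_Au+b\,\overline{\nabla_Au},\qquad \zeta=u\,da+\bar u\,\nabla_{2A}b,
\]
so that $\nabla_Av=\xi+\zeta$. We also need the real $1$-form
\[
\sigma=\Im(\bar a\,da-\bar b\,\nabla_{2A}b).
\]
We write $da=\partial a\,dz+\db a\,d\bar z$. For the function $b$ the symbols $\partial,\db$ denote covariant derivatives, that is, $\nabla_{2A}b=\partial b\,dz+\db b\,d\bar z$.

\begin{lemma}\label{lemma:identity}
Wherever $a$ and $b$ are smooth,
\begin{equation}\label{eq:identity}
|\nabla_Av|^2+V|v|^2=\operatorname{div}\Re(\bar v\xi)+|\zeta|^2+2\,\sigma\cdot J .
\end{equation}
Suppose in addition that $\psi<0$ and
\begin{equation}\label{eq:system}
\db a+\bar\mu\,\db b=0,\qquad \partial b+\mu\,\partial a=0,\qquad\text{where }\mu=\frac{u^2}{|u|^2+2|\psi|}.
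\end{equation}
Then
\begin{equation}\label{eq:negative}
(|\zeta|^2+2\,\sigma\cdot J)\,dx\wedge dy=-\frac{8\psi^2\,(|\partial a|^2+|\db b|^2)}{|u|^2+2|\psi|}\,dx\wedge dy-2\,d(\psi\sigma).
\end{equation}
\end{lemma}
\begin{proof}
Replacing $(u,b)$ locally by $(e^{-i\theta}u,e^{-2i\theta}b)$ we may assume $A=0$, so that $\Delta u=Vu$. Then
\[
\operatorname{div}(\bar v\xi)=d\bar v\cdot\xi+V|v|^2+\bar v\,(da\cdot du+db\cdot d\bar u).
\]
Since $\bar u\,du-u\,d\bar u=2iJ$, this gives
\begin{align*}
|dv|^2+V|v|^2-\operatorname{div}(\bar v\xi)&=|\zeta|^2+\bar\xi\cdot\zeta-\bar v\,(da\cdot du+db\cdot d\bar u)\\
&=|\zeta|^2+2i\,J\cdot(\bar b\,db-\bar a\,da).
\end{align*}
The real part is \eqref{eq:identity}.

Next, we have $(\sigma\cdot J)\,dx\wedge dy=\sigma\wedge d\psi=\psi\,d\sigma-d(\psi\sigma)$ and
\[
d\sigma=2\big(|\partial a|^2-|\db a|^2-|\partial b|^2+|\db b|^2\big)\,dx\wedge dy .
\]
So, apart from the term $-2\,d(\psi\sigma)$, the density on the left of \eqref{eq:negative} is twice
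\[
|u\partial a+\bar u\partial b|^2+2|\psi|\big(|\partial b|^2-|\partial a|^2\big)+|u\db a+\bar u\db b|^2+2|\psi|\big(|\db a|^2-|\db b|^2\big).
\]
By \eqref{eq:system} this expression is $|\partial a|^2+|\db b|^2$ multiplied by
\[
|u|^2(1-|\mu|)^2+2|\psi|(|\mu|^2-1)=-\frac{4\psi^2}{|u|^2+2|\psi|}.\qedhere
\]
\end{proof}

We will need test functions both on the whole domain and near a single summit. To cover the two cases at once, we consider a region $R$ of one of the following types.
\begin{itemize}
\item[(a)] $R=\bOm$.
\item[(b)] $R$ is a component of a set $\{\psi>c\}\subseteq\bOm$, and its frontier in $\bOm$ is one closed curve $\gamma\subseteq\Om$ on which $d\psi\neq0$. We denote the circulation of $\gamma$ by $\kappa$.
\end{itemize}
We set
\[
N(R)=2+\sum_{T\subseteq R}\tau_T-\sum_{\Gamma_j\subseteq R}\delta_j-\begin{cases}0&\text{for type (a)},\\2\kappa+1&\text{for type (b)}.\end{cases}
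\]

\begin{proposition}[Test functions]\label{proposition:test}
There are a complex vector space $\mathcal W$ with $\dim\mathcal W\geq N(R)$, a subspace $\mathcal W_0$ and a linear map $\Lambda\colon\mathcal W\to D(Q)$ such that all functions in the range of $\Lambda$ vanish outside of $R$ and
\[
Q\circ\Lambda<0\qquad\text{on }\mathcal W\setminus\mathcal W_0 .
\]
For type (a) one has $\dim\mathcal W_0\leq2$ in the real case and $\dim\mathcal W_0\leq1$ otherwise. For type (b) one has $\mathcal W_0=\{0\}$.
\end{proposition}
\begin{proof}
Choose $\epsilon>0$ small, in particular $-\epsilon>c$ for type (b). Let $U$ be the smooth domain obtained from $R\cap\Om$ by removing the closed caps. It is connected, and $\psi<0$ and $|\mu|<1$ on $\overline U$. We let $\mathcal W$ be the space of smooth solutions $(a,b)$ of \eqref{eq:system} on $\overline U$ which satisfy the following conditions along the boundary curves.
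\begin{itemize}
\item[(i)] Along each $\gamma_T$: $\ \nabla_{2A}b+\omega\,da=0$, where $\omega=u/\bar u$.
\item[(ii)] Along each $\Gamma_j\subseteq R$ which is not a summit: $\ \nabla_{2A}b+\omega\,da=0$. Here $\Gamma_j$ is parametrized by $s\in\R/2\pi\Z$, and $\omega$ is a unimodular solution of $\nabla_{2A}\omega=-it\omega\,ds$ with $t=1-\delta_j\in(0,1]$. It exists because $2\alpha_j-t\in\Z$.
\item[(iii)] Along $\gamma$, for type (b): $\ b+\omega a=0$, where $\omega=u/\bar u$.
\end{itemize}

\emph{The dimension.} For a curve of $\partial U$ with its boundary orientation let $\rot=\frac1{2\pi}\int\Im(\bar\omega\nabla_{2A}\omega)$. These numbers add up to the total degree of $\omega$, as $\int_{\partial U}A=0$. Since $U$ is planar, Lemma~\ref{lemma:index} yields
\[
\dim\mathcal W\geq\chi(U)-\deg\omega=2+\sum_{\text{curves of }\partial U}(-1-\rot).
\]
For $\omega=u/\bar u$ we have $\nabla_{2A}\omega=2i\omega\eta$. The curves $\gamma_T$ occur in $\partial U$ with the reversed orientation. Hence $\rot$ equals $-2\kappa_T$, $\delta_j-1$ and $2\kappa$ in the cases (i), (ii) and (iii), respectively. Now \eqref{eq:order} gives $\dim\mathcal W\geq N(R)$.

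\emph{The map $\Lambda$.} Let $(a,b)\in\mathcal W$. On $\gamma_T$ we write $b=(u/\bar u)\,b_1$. We extend $a$ and $b_1$ to $C_T\setminus T$ constantly along the gradient lines of $\psi$, and we define $b$ there by the same formula. The form $\eta$ is closed and vanishes on these lines. So, it is pulled back from $\gamma_T$ in \eqref{eq:product}, and the same is true of
\[
\zeta/u=da+db_1+2ib_1\eta\qquad\text{and}\qquad\sigma=\Im(\bar a\,da-\bar b_1\,db_1)-2|b_1|^2\eta .
\]
By (i) it follows that $\zeta=0$ on $C_T\setminus T$. Furthermore, $\sigma$ is a bounded multiple of $\eta$ there, so $\sigma\cdot J$ is bounded. As $\eta\wedge d\psi$ is positively oriented,
\begin{equation}\label{eq:cap}
\int_{C_T}\big(|\zeta|^2+2\,\sigma\cdot J\big)=2\int_{C_T}\sigma\wedge d\psi=2\epsilon\int_{\gamma_T}\sigma .
\end{equation}

The function $v=au+b\bar u$ is continuous and piecewise smooth on $R\setminus K$. It satisfies $|v|\leq C|u|$, and $\nabla_Av=\xi+\zeta$ is bounded. For type (b) it vanishes on $\gamma$ by (iii). Extended by zero it therefore belongs to $D(Q)$, and we set $\Lambda(a,b)=v$.

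\emph{The energy.} We integrate \eqref{eq:identity}. The field $\Re(\bar v\xi)$ is bounded, is continuous across the curves $\gamma_T$, and vanishes on $\gamma$. Near $\partial\Om$ its normal component is at most $C|u|$ times the modulus of the normal component of $\nabla_Au$, which tends to zero for either boundary condition. Thus the divergence does not contribute.

On $U$ we apply \eqref{eq:negative} and Stokes' theorem. The boundary term on $\gamma_T$ is $-2\epsilon\int_{\gamma_T}\sigma$, which cancels \eqref{eq:cap}. We are left with
\begin{equation}\label{eq:energy}
Q(v)=-\int_U\frac{8\psi^2\,(|\partial a|^2+|\db b|^2)}{|u|^2+2|\psi|}+2\sum_{\Gamma}|\psi(\Gamma)|\int_\Gamma\sigma ,
\end{equation}
where $\Gamma$ runs through the curves in (ii) and (iii).

We claim $\int_\Gamma\sigma\leq0$. In case (iii) we have $\sigma=-2|a|^2\eta$ along $\gamma$. In case (ii) let $a_m$ and $b_m$ be the Fourier coefficients of $a$ and $\bar\omega b$. The boundary condition reads $(m-t)b_m=-ma_m$. So $b_0=0$ and
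\[
\frac1{2\pi}\int_\Gamma\sigma=\sum_{m\neq0}\big(m|a_m|^2-(m-t)|b_m|^2\big)=-t\sum_{m\neq0}\frac{m-t}{m}\,|b_m|^2\leq0 .
\]

Let $\mathcal W_0$ consist of the pairs in $\mathcal W$ with $da=0$ and $\nabla_{2A}b=0$ on $U$. By \eqref{eq:energy} and \eqref{eq:system} we have $Q(v)<0$ for all other pairs. Since $U$ is connected, $\dim\mathcal W_0\leq2$. For type (a) every $\Gamma_j$ is homotopic in $\bOm$ to a curve in $\overline U$, so $b\neq0$ is possible only in the real case. For type (b) we differentiate (iii) and obtain $a\eta=0$ along $\gamma$. Hence $a=0$ and $b=0$.
\end{proof}

The first type of region gives the analogue of Courant's theorem.

\begin{theorem}[Courant bound for summits]\label{theorem:courant}
Let $u$ be an eigenfunction for $\lambda_n$ which carries current. Then $\tau(u)\leq n-1$ in the real case and
\[
\tau(u)\leq n-2+\delta
\]
otherwise.
\end{theorem}
\begin{proof}
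We apply Proposition~\ref{proposition:test} with $R=\bOm$. If $v=\Lambda(a,b)$ is orthogonal to the first $n-1$ eigenfunctions, then $Q(v)\geq0$ by the variational principle, and so $(a,b)\in\mathcal W_0$. Thus
\[
2+\tau(u)-\delta\leq\dim\mathcal W\leq n-1+\dim\mathcal W_0 .
\]
This is the assertion, as $\delta=0$ in the real case.
\end{proof}

\begin{example}
Consider a thin round annulus with a radial potential and fluxes $\pm\alpha$, $0<\alpha<\frac12$, so that $\delta=1$. The lowest eigenfunctions have one boundary circle as their only summit, with circulations $\alpha,1-\alpha,1+\alpha,2-\alpha,\ldots$. Their total orders are $0,1,2,3,\ldots$, so equality holds in the theorem.
\end{example}

The second type of region shows that a summit cannot gain order when it splits.

\begin{corollary}\label{corollary:split}
Let $u\in E$ carry current, and fix sufficiently small disjoint neighborhoods of its summits. If $u'\in E$ is close enough to $u$, then every summit of $u'$ lies in one of these neighborhoods, and the summits $T_1,\ldots,T_N$ of $u'$ near a summit $T$ of $u$ satisfy
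\[
\tau_{T_1}+\ldots+\tau_{T_N}\leq\tau_T .
\]
\end{corollary}
\begin{proof}
By H\"older's inequality and the embedding $H^1(\Om)\subseteq L^4(\Om)$ there is $s_0>0$ such that $Q(v)\geq0$ whenever $v\in D(Q)$ vanishes outside of a set of area less than $s_0$. Choose $\epsilon$ so small that the closed caps of $u$ lie in the given neighborhoods and have area less than $s_0$.

Let $\psi'$ be the stream function of $u'$. The set $\{\psi=-\epsilon\}$ is a regular level set in $\Om$. So, for $u'$ close to $u$, the components $R_T$ of $\{\psi'>-\epsilon\}$ are small deformations of the caps $C_T$. They are regions of type (b) for $u'$, and they contain all summits of $u'$. The circulation of the frontier of $R_T$ depends continuously on $u'$ and lies in $\kappa_T+\Z$, so it equals $\kappa_T$.

We apply Proposition~\ref{proposition:test} to $u'$ and $R_T$. By the choice of $s_0$ we have $\mathcal W=\{0\}$. Using \eqref{eq:order} we conclude
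\[
0\geq N(R_T)=\tau_{T_1}+\ldots+\tau_{T_N}-\tau_T .\qedhere
\]
\end{proof}

\section{Multiplicities}\label{section:multiplicities}
We now divide the eigenspace into strata on which the summits move continuously. For this we need an integer that drops whenever a summit splits, loses order, leaves the boundary or disappears. We define the \emph{weight} of a summit by
\[
w_T=\begin{cases}\lfloor\frac32\tau_T\rfloor&\text{if $T$ is a point},\\ \lfloor\frac32\tau_T\rfloor+1&\text{if $T$ is a boundary component},\end{cases}
\]
and we put $w(u)=\sum_Tw_T\geq1$.

\begin{lemma}\label{lemma:weight}
Let $u\in E$ carry current. Then $w(u')\leq w(u)$ for all $u'\in E$ close to $u$. If equality holds, then near each summit $T$ of $u$ there is exactly one summit of $u'$. It has the same order as $T$, and it is a point if and only if $T$ is a point.
\end{lemma}
\begin{proof}
Let $T_1,\ldots,T_N$ be as in Corollary~\ref{corollary:split}. The function $m\mapsto\lfloor\frac32m\rfloor$ is strictly increasing on $\Z$ and superadditive. Hence
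\[
\sum_{m=1}^N\lfloor\tfrac32\tau_{T_m}\rfloor\leq\lfloor\tfrac32\tau_T\rfloor ,
\]
and equality requires that the $\tau_{T_m}$ add up to $\tau_T$ and that at most one of them is odd. The only boundary component that can occur among the $T_m$ is $T$ itself. This shows $\sum_mw_{T_m}\leq w_T$.

Suppose that equality holds. Recall from \eqref{eq:order} that points have odd order. If $T$ is a point, this forces $N=1$. If $T=\Gamma_j$, then $\Gamma_j$ must be among the $T_m$, and by \eqref{eq:order} its order has the same parity for $u$ and $u'$. So, the number of points among the $T_m$ is even. As it is at most one, it is zero.
\end{proof}

For $k\geq1$ let $X_k$ be the set of unit vectors $u\in E$ which carry current and have weight $w(u)=k$. These sets are invariant under $u\mapsto e^{it}u$. They are locally closed, because $w$ is upper semicontinuous on an open set. A \emph{phase function} on an invariant set $X$ is a continuous map $\Phi\colon X\to\C\setminus\{0\}$ with $\Phi(e^{it}u)=e^{iqt}\Phi(u)$ for some integer $q\geq1$.

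\begin{lemma}\label{lemma:phase}
Every $X_k$ admits a phase function.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:weight} the number of point summits, the set of boundary summits and their circulations are locally constant on $X_k$. These data take finitely many values. After passing to powers of phase functions, it suffices to treat a part $X$ of $X_k$ on which they are constant.

If there are no boundary summits, we take
\[
\Phi(u)=\prod_T(\partial_z^{\kappa_T}u)(T).
\]
This is non-zero by Proposition~\ref{proposition:shape} and continuous by Lemma~\ref{lemma:weight}.

Otherwise, fix a boundary summit $T=\Gamma_j$. We use the notation of Lemma~\ref{lemma:boundary} and parametrize $T$ by $s\in\R/2\pi\Z$ with the orientation chosen there. The measure $\nu_u+A$ on $T$ has total mass $2\pi l$, where $l=\kappa_T-\alpha_j\in\Z$. Along an arc $I$ whose end points are not zeros, $\beta/|\beta|$ is multiplied by $e^{i(\nu_u+A)(I)}$. Hence $\nu_u+A-l\,ds$ has a primitive $\Theta_u$ on $T$ such that
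\[
\beta=|\beta|\,e^{i(\Theta_u+ls)}.
\]
Off the zeros of $\beta$ it is unique up to a constant in $2\pi\Z$. We set
\[
\Phi(u)=\exp\Big(\frac i{2\pi}\int_0^{2\pi}\Theta_u\,ds\Big).
\]
Then $\Phi(e^{it}u)=e^{it}\Phi(u)$, and it remains to prove continuity.

Let $u'\to u$ in $X$, with boundary data $\beta'\to\beta$. Choose short disjoint closed arcs centered at the zeros of $\beta$. Let $I$ be one of them, around a zero of order $m$. For a suitable local primitive $\theta$ of $A$, the $m$-th derivative of $\Re(e^{-i\theta}\beta)$ does not vanish on $I$. By Rolle's theorem $\Re(e^{-i\theta}\beta')$ eventually has at most $m$ zeros in $I$, counted with multiplicity.

On $I$ the function $e^{-i\theta}\beta'$ has a non-decreasing argument with derivative $\nu_{u'}$. Every point of $\frac\pi2+\pi\Z$ which this argument attains or jumps over accounts for one of these zeros. Indeed, the closed interval of the jump at a zero of order $m'$ contains either $m'$ such points or $m'+1$. In the second case the leading coefficient is imaginary, so the real part vanishes to order at least $m'+1$. We obtain
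\[
\nu_{u'}(I)<(m+1)\pi\leq\nu_u(I)+\pi .
\]

The difference $\nu_{u'}(I)-\nu_u(I)$ tends to zero modulo $2\pi$, so its limit superior is at most zero. The sum of these differences over all arcs tends to zero, since $\nu_{u'}(T)=\nu_u(T)$ and the densities converge uniformly outside of the arcs. Therefore each difference tends to zero. With a suitable choice of constants we get $\Theta_{u'}\to\Theta_u$ outside of the arcs, and the $\Theta_{u'}$ are bounded independently of the choice of the arcs. As the arcs can be arbitrarily short, $\Phi(u')\to\Phi(u)$.
\end{proof}

We arrive at the main result.

\begin{theorem}[Multiplicity bound]\label{theorem:main}
Let $\Om$ be a smooth bounded planar domain with $h\geq1$ holes. Let $V$ be a smooth real potential and $A$ a smooth real closed $1$-form on $\bOm$, and impose the Dirichlet or the Neumann condition on each boundary component. Then
\[
\mult(\lambda_n)\leq\tfrac32(n+h),\qquad n\geq1 .
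\]
If $2\alpha_j\notin\Z$ for some $j$, then $\mult(\lambda_n)\leq\frac32(n+h-1)$.
\end{theorem}
\begin{proof}
Let $e_j=1$ if $\lceil2\alpha_j\rceil$ is odd and $e_j=\frac12$ otherwise. By \eqref{eq:order} a summit $T=\Gamma_j$ has weight $\frac32\tau_T+e_j$. So, every $u\in E$ which carries current satisfies
\begin{equation}\label{eq:weight}
w(u)\leq\tfrac32\tau(u)+\sum_{j=0}^he_j .
\end{equation}

Assume first that we are not in the real case. By Lemma~\ref{lemma:real} the sets $X_k$ with $1\leq k\leq\max w$ cover the unit sphere of $E$. Lemma~\ref{lemma:phase} and Lemma~\ref{lemma:cover} give $\dim E\leq\max w$. Together with \eqref{eq:weight} and Theorem~\ref{theorem:courant} this yields
\[
\dim E\leq\tfrac32(n-2)+\sum_{j=0}^h\rho(\alpha_j),\qquad\text{where }\rho(\alpha_j)=\tfrac32\delta_j+e_j .
\]
The function $\rho$ has period one. It equals $\frac52-3\alpha$ on $(0,\frac12]$ and $\frac72-3\alpha$ on $(\frac12,1]$. In particular, $\rho(\alpha)+\rho(-\alpha)\leq3$ for all $\alpha$.

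Complex conjugation replaces $A$ by $-A$ and preserves the eigenvalues with their multiplicities. So, the same estimate holds with $-\alpha_j$ in place of $\alpha_j$. The average of the two estimates is
\[
\dim E\leq\tfrac32(n-2)+\tfrac32(h+1)=\tfrac32(n+h-1).
\]

In the real case we add to the cover the closed set $X_0$ of unit vectors which carry no current. The function $\omega$ in Lemma~\ref{lemma:real} is unique up to a constant factor. If we fix one such function, then $u\mapsto\int_\Om\bar\omega u^2$ is a phase function on $X_0$. Hence
\[
\dim E\leq\tfrac32(n-1)+(h+1)+1\leq\tfrac32(n+h).\qedhere
\]
\end{proof}

For $n=h=1$ the bound is less than two, which gives the following statement. It requires no symmetry of $\Om$ or $V$.

\begin{corollary}
If $\Om$ has one hole and the flux is not a multiple of $\frac12$, then $\lambda_1$ is simple.
\end{corollary}

\section{Rotation invariant operators}\label{section:rotation}
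Fluxes also arise from operators without a magnetic potential when one separates symmetry classes. Let $q\geq2$. Assume that $\Om$, $V$ and the boundary conditions are invariant under $z\mapsto e^{2\pi i/q}z$, and that $0\notin\bOm$. Then $-\Delta+V$ preserves the spaces
\[
\mathcal H_l=\{u\in L^2(\Om,\C)\colon u(e^{2\pi i/q}z)=e^{2\pi il/q}u(z)\},\qquad l\in\Z .
\]
The origin lies in a hole. Let $h'\geq1$ be the number of orbits of holes. The next result gives, for these operators, a bound of the kind asked for in \cite{HO}. It does not depend on $q$.

\begin{corollary}[Multiplicity bound for symmetry classes]
The $n$-th eigenvalue of $-\Delta+V$ in $\mathcal H_l$ has multiplicity at most $\frac32(n+h')$ in $\mathcal H_l$. If $q$ does not divide $2l$, then the multiplicity is at most $\frac32(n+h'-1)$.
\end{corollary}
\begin{proof}
Let $\lambda$ be this eigenvalue. The image $\Om'$ of $\Om$ under $z'=z^q$ is a smooth domain with $h'$ holes. On it we define
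\[
A'=-\frac lq\,d\arg z',\qquad V'(z')=\frac{V(z)-\lambda}{|qz^{q-1}|^2}.
\]
The substitution $u(z)=(z/|z|)^l\,v(z^q)$ turns the form of $-\Delta+V-\lambda$ on $\mathcal H_l$ into $q$ times the form $Q'$ given by $\Om'$, $A'$ and $V'$. Hence the two forms have kernels of the same dimension, and $Q'$ has at most $n-1$ negative eigenvalues. The flux of $A'$ around the origin is $\pm l/q$. We apply Theorem~\ref{theorem:main} to the eigenvalue $0$ of $Q'$.
\end{proof}

\appendix
\section{A Riemann--Hilbert problem}
Let $U\subseteq\C$ be a smooth bounded domain and let $\mathcal F\subseteq\partial U\times\C^N$ be a smooth totally real subbundle of rank $N$. The Riemann--Roch theorem, \cite[Theorem~C.1.10]{MS}, states that $\db$ is a Fredholm operator from the $H^1$-functions with boundary values in $\mathcal F$ to $L^2(U,\C^N)$. Its real index is $N\chi(U)$ plus the Maslov index of $\mathcal F$. If $\mathcal F$ has a frame, then the Maslov index is twice the degree of the determinant of the frame along $\partial U$. This boundary value problem is elliptic, so the usual regularity theory applies.

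\begin{lemma}\label{lemma:index}
Let $A$ be a smooth real $1$-form and $\mu$ a smooth function with $|\mu|<1$ on $\overline U$. Let $\omega$ be smooth and unimodular on $\partial U$. On each boundary curve impose either $b+\omega a=0$ or the tangential condition $\nabla_{2A}b+\omega\,da=0$. Then, in the notation of Section~\ref{section:courant}, the smooth solutions of
\[
\db a+\bar\mu\,\db b=0,\qquad\partial b+\mu\,\partial a=0
\]
which satisfy these conditions form a complex vector space of dimension at least $\chi(U)-\deg\omega$.
\end{lemma}
\begin{proof}
Consider the complex linear operator
\[
P(a,b)=\big(\db a+\bar\mu\,\db b,\ \partial b+\mu\,\partial a,\ (b+\omega a)|_{\partial U}\big)
\]
from $H^1(U)^2$ to $L^2(U)^2\times H^{1/2}(\partial U)$. We make the invertible substitution $p=a+\bar\mu b$, $q=b+\mu a$. The first two components become $\partial_{\bar z}p$ and $\partial_zq$ up to terms of order zero, which are compact. The third component is a nowhere vanishing multiple of
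\[
q+\omega_1p,\qquad\text{where }\omega_1=\frac{\omega-\mu}{1-\bar\mu\omega}.
\]
The function $\omega_1$ is unimodular. Scaling $\mu$ to zero shows that it is homotopic to $\omega$.

For the pair $(p,\bar q)$ the condition $q+\omega_1p=0$ defines the totally real bundle with frame $(1,-\bar\omega_1)$, $(i,i\bar\omega_1)$. The determinant of this frame is $2i\bar\omega_1$, so the Maslov index is $-2\deg\omega$. As the third component of $P$ is surjective, $P$ is Fredholm of complex index $\chi(U)-\deg\omega$.

On a boundary curve $\nabla_{2A}b+\omega\,da$ differs from $d(b+\omega a)$ by terms of order zero. Differentiation on a circle has index zero as an operator from $H^{1/2}$ to $H^{-1/2}$. So, the index does not change if the tangential condition is imposed on some of the curves, and it bounds the dimension of the kernel from below.

Finally, if an element of the kernel lies in $H^s$, $s\geq1$, then $b+\omega a\in H^{s+1/2}(\partial U)$. By elliptic regularity it lies in $H^{s+1}$. Hence it is smooth.
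\end{proof}

\section{Coverings by sets with a phase function}
The following lemma is a version of the Borsuk--Ulam theorem for the circle action.

\begin{lemma}\label{lemma:cover}
If the unit sphere of $\C^m$ is covered by $M$ invariant, locally closed sets each of which admits a phase function, then $m\leq M$.
\end{lemma}
\begin{proof}
A phase function is a nowhere vanishing section of a line bundle $\mathcal O(q)$, $q\geq1$, over a locally closed subset of $\C\mathbb P^{m-1}$. By Tietze's theorem and a partition of unity it extends to a nowhere vanishing section over an open neighborhood. On this neighborhood the rational class $c=c_1(\mathcal O(1))$ vanishes. So, $\C\mathbb P^{m-1}$ is covered by $M$ open sets on each of which $c$ vanishes, and therefore $c^M=0$. Since $c^{m-1}\neq0$, we get $M\geq m$.
\end{proof}

\begin{thebibliography}{HHHO99}

\bibitem[Bes80]{Besson}
G.~Besson, \emph{Sur la multiplicit\'e de la premi\`ere valeur propre des surfaces riemanniennes}, Ann. Inst. Fourier \textbf{30} (1980), 109--128.

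\bibitem[BCC98]{BCC}
G.~Besson, B.~Colbois and G.~Courtois, \emph{Sur la multiplicit\'e de la premi\`ere valeur propre de l'op\'erateur de Schr\"odinger avec champ magn\'etique sur la sph\`ere $S^2$}, Trans. Amer. Math. Soc. \textbf{350} (1998), 331--345.

\bibitem[Car39]{Carleman}
T.~Carleman, \emph{Sur un probl\`eme d'unicit\'e pour les syst\`emes d'\'equations aux d\'eriv\'ees partielles \`a deux variables ind\'ependantes}, Ark. Mat. Astr. Fys. \textbf{26B} (1939), no.~17.

\bibitem[Che76]{Cheng}
S.-Y.~Cheng, \emph{Eigenfunctions and nodal sets}, Comment. Math. Helv. \textbf{51} (1976), 43--55.

\bibitem[CT93]{CT}
Y.~Colin de Verdi\`ere and N.~Torki, \emph{Op\'erateur de Schr\"odinger avec champ magn\'etique}, S\'emin. Th\'eor. Spectr. G\'eom. \textbf{11} (1992--1993), 9--18.

\bibitem[Erd02]{Erdos}
L.~Erd\H{o}s, \emph{Spectral shift and multiplicity of the first eigenvalue of the magnetic Schr\"odinger operator in two dimensions}, Ann. Inst. Fourier \textbf{52} (2002), 1833--1874.

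\bibitem[HHHN02]{HHHN}
B.~Helffer, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and N.~Nadirashvili, \emph{Spectral theory for the dihedral group}, Geom. Funct. Anal. \textbf{12} (2002), 989--1017.

\bibitem[HHHO99]{HHHO}
B.~Helffer, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and M.~P.~Owen, \emph{Nodal sets for groundstates of Schr\"odinger operators with zero magnetic field in non simply connected domains}, Comm. Math. Phys. \textbf{202} (1999), 629--649.

\bibitem[HHN03]{HHN}
B.~Helffer, T.~Hoffmann-Ostenhof and N.~Nadirashvili, \emph{Periodic Schr\"odinger operators and Aharonov--Bohm Hamiltonians}, Mosc. Math. J. \textbf{3} (2003), 45--61.

\bibitem[HO]{HO}
T.~Hoffmann-Ostenhof, \emph{Two problems which were presented in Matrei}, \url{https://people.kth.se/~laptev/ESF/05/Matrei/Problems/Hoffmann.pdf}.

\bibitem[HMN99]{HMN}
T.~Hoffmann-Ostenhof, P.~W.~Michor and N.~Nadirashvili, \emph{Bounds on the multiplicity of eigenvalues for fixed membranes}, Geom. Funct. Anal. \textbf{9} (1999), 1169--1188.

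\bibitem[MS12]{MS}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc., Providence, RI, 2012.

\bibitem[Nad87]{Nad}
N.~Nadirashvili, \emph{Multiple eigenvalues of the Laplace operator}, Mat. Sb. \textbf{133} (1987), 223--237.

\bibitem[OR09]{OR}
J.-P.~Otal and E.~Rosas, \emph{Pour toute surface hyperbolique de genre $g$, $\lambda_{2g-2}>1/4$}, Duke Math. J. \textbf{150} (2009), 101--115.

\bibitem[S\'ev02]{Sev}
B.~S\'evennec, \emph{Multiplicity of the second Schr\"odinger eigenvalue on closed surfaces}, Math. Ann. \textbf{324} (2002), 195--211.

\end{thebibliography}
\end{document}
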